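\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Flag}{Fl}

\title{Most Schubert varieties have no toric Gr\"obner degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the initial ideals of Schubert varieties in the full flag variety with respect to arbitrary weights on the Pl\"ucker variables. We prove that only exponentially many of the $n!$ Schubert varieties have a toric initial ideal. Adding generators of bounded degree does not help: for almost every permutation and every full rank valuation, a Khovanskii basis of weight vectors must contain an element of degree at least $c\sqrt n$. We also show that the Newton--Okounkov polytopes attached to finite bases of this kind are almost never Minkowski additive. The proofs combine the three-term Pl\"ucker relations with Ramsey's theorem and a counting argument for lattice paths.
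\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper gives an obstruction to the existence of toric Gr\"obner degenerations of Schubert varieties. A toric degeneration replaces a variety by a toric one within a flat family, so that its numerical invariants can be read from polytopes. For a Schubert variety $X(w)$ in the flag variety $\Flag_n$, the most useful case is when the ideal $I(X(w))$ has a toric initial ideal in the Pl\"ucker variables. One then obtains a set of lattice points for each fundamental weight, and the Minkowski sums of these sets index bases of all the Demazure modules of $w$.

\medskip

Such degenerations are known for several families of permutations. Gonciulea and Lakshmibai \cite{GL} constructed them for Kempf varieties and for all Schubert varieties in Grassmannians, and Fourier \cite{Fou} obtained bases with the Minkowski property for triangular permutations. Clarke and Mohammadi \cite{CM} asked for a characterization of the toric initial ideals of Schubert varieties and studied those coming from block diagonal matching fields; see \cite{BCM} for Richardson varieties. For a general permutation, the Gelfand--Tsetlin degeneration of $\Flag_n$ breaks $X(w)$ into a union of toric varieties \cite{KoM}, and so do the cluster degenerations \cite{Fuj2}. Particular weights are known to fail already for $\Flag_4$ and for small Grassmannians \cite{BLMM,BC}, but in those cases other weights succeed. To our knowledge, no Schubert variety was known for which every weight fails.

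\medskip

If more generators are allowed, then every Schubert variety has a toric degeneration, by a theorem of Caldero \cite{Cal}. These degenerations come from valuations \cite{Kav,Fuj1}, and many other valuations have since been found \cite{FN,FO}. In the language of Kaveh and Manon \cite{KaM}, the coordinate ring of $X(w)$ always has a finite Khovanskii basis, and one would like to choose the valuation so that the Pl\"ucker variables already form such a basis. A related problem, raised by Kiritchenko \cite{Kir} and solved there for one Bott--Samelson resolution of $\Flag_n$, is to find a valuation whose Newton--Okounkov polytopes are additive under Minkowski sum.

\medskip

We show that the known families are exceptional. By Theorem~A, the number of $w\in S_n$ for which $I(X(w))$ has a toric initial ideal is $2^{\Theta(n)}$. By Theorem~B, for almost all $w$ every Khovanskii basis of weight vectors has an element of degree at least $c\sqrt n$, whichever full rank valuation is used. Theorem~C rules out additive Newton--Okounkov polytopes for valuations having a finite basis of this kind. All three results follow from one statement. If $w$ contains a certain configuration, then for every valuation there is an incidence Pl\"ucker relation whose terms take fewer values than the dimension of their span. The relation depends on the valuation, and we locate it with Ramsey's theorem.

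\medskip

\noindent{\bf Structure of the paper.}
Notation and three basic lemmas are collected in \S\ref{sec:prelim}. The main results are stated in \S\ref{sec:results}, together with the configuration on which they rest. In \S\ref{sec:defects} we prove the key statement, Theorem~\ref{thm:key}. We deduce Theorem~A in \S\ref{sec:initial}, and Theorems~B and C in \S\ref{sec:khovanskii}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\KK$ of characteristic zero. For $w=(w_1,\dots,w_n)\in S_n$ we put $w[k]=\{w_1,\dots,w_k\}$, and we refer to $k$ as a \emph{level}. We abbreviate $J\cup\{x\}$ and $J\setminus\{x\}$ to $J\cup x$ and $J\setminus x$. For sets of equal size, $J\le C$ means that the $i$th smallest element of $J$ is at most the $i$th smallest element of $C$ for all $i$.

\subsection{Schubert varieties}

Let $Z=(z_{ij})$ be the generic upper triangular $n\times n$ matrix, and let $[J|C]\in\KK[z]$ be its minor with rows $J$ and columns $C$. Then
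\begin{equation}\label{eq:nonzero}
[J|C]\neq0\ \iff\ J\le C\ \iff\ |J\cap[t]|\ge|C\cap[t]|\ \text{ for all }t.
\end{equation}
If $|J\cap[t]|=|C\cap[t]|$, then the submatrix is block triangular and
\begin{equation}\label{eq:factor}
[J|C]=\big[J\cap[t]\,\big|\,C\cap[t]\big]\cdot\big[J\setminus[t]\,\big|\,C\setminus[t]\big].
\end{equation}
The Schubert variety $X(w)$ is the closure of the set of flags whose $k$th subspace is spanned by the columns $w_1,\dots,w_k$ of an invertible upper triangular matrix. Let $R(w)$ be the polynomial ring in the Pl\"ucker variables $P_J$ with $0<|J|<n$ and $J\le w[|J|]$. The ideal $I(X(w))$ is the kernel of
\[
R(w)\longrightarrow\KK[z],\qquad P_J\longmapsto\big[J\,\big|\,w[|J|]\big],
\]
and we denote the image by $A(w)$. In the ring of all Pl\"ucker variables, the ideal of $X(w)$ is generated by the ideal $I_n$ of $\Flag_n$ and the variables $P_J$ with $J\not\le w[|J|]$, see \cite{Ram,KR}.

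Let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights. The variable $P_J$ has \emph{degree} one, \emph{shape} $\omega_{|J|}$ and \emph{content} $\sum_{j\in J}{\bf e}_j\in\ZZ^n$. Shape and content together form the \emph{multidegree}, and the word \emph{homogeneous} refers to this grading. So the homogeneous elements of $A(w)$ are the torus weight vectors in the spaces of sections of line bundles.

Let $V\subseteq[n]$ be an interval. For $J\subseteq V$ we put $P^V_J=[J|C]$, where $C$ consists of the first $|J|$ elements of $V$ that occur in $w$. These are the Pl\"ucker coordinates of the Schubert variety of the pattern of $w$ on the values in $V$. Given disjoint intervals $V_1,\dots,V_s$, we call a $k$-set $J$ \emph{tight} if it agrees with $w[k]$ outside these intervals and $|J\cap V_i|=|w[k]\cap V_i|$ for all $i$. By \eqref{eq:factor}, a tight set satisfies
\begin{equation}\label{eq:tight}
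\big[J\,\big|\,w[k]\big]=\zeta_k\prod_iP^{V_i}_{J\cap V_i},
\end{equation}
where $\zeta_k$ is a product of diagonal entries of $Z$ that depends only on $k$.

\begin{lemma}\label{lem:tight}
If two monomials of $R(w)$ have the same multidegree and all factors of the first are indexed by tight sets, then so are all factors of the second.
\end{lemma}

\begin{proof}
Consider the numbers $t$ such that no $V_i$ contains both $t$ and $t+1$. A $k$-set $J$ is tight if and only if $|J\cap[t]|-|w[k]\cap[t]|$ vanishes for all such $t$. These differences are non-negative by \eqref{eq:nonzero}, and their sum over the factors of a monomial depends only on the multidegree.
\end{proof}

\begin{lemma}\label{lem:relation}
Let $S\subseteq S'\subseteq V$ and $U=S'\setminus S$, with $|U|\ge3$. Suppose that the products $\tau_x=P^V_{S\cup x}P^V_{S'\setminus x}$ for $x\in U$ are all non-zero. Then the ideal of relations among them is generated by the incidence Pl\"ucker relation $\sum_{x\in U}\pm\tau_x=0$.
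\end{lemma}

\begin{proof}
We may assume that $V=[n]$. Let $\Phi$ be a form that vanishes on the $\tau_x$, and view $\Phi(P_{S\cup x}P_{S'\setminus x})$ as a polynomial in the Pl\"ucker variables. A monomial of its multidegree can only involve the variables $P_{S\cup x}$ and $P_{S'\setminus x}$, none of which vanishes on $X(w)$. Hence this polynomial lies in $I_n$.

Let $v=\sum_{x\in U}{\bf e}_x$, and let $\phi\ne0$ be a linear form on $\KK^U$ with $\phi(v)=0$. Take a flag containing the subspaces $\KK^S\oplus\KK v$ and $\KK^S\oplus\ker\phi$. At this flag the products $P_{S\cup x}P_{S'\setminus x}$ are proportional to $\pm\phi({\bf e}_x)$, with signs independent of $\phi$. So $\Phi$ vanishes on a fixed hyperplane and is divisible by its equation. This applies in particular to the incidence relation, which is therefore that equation.
\end{proof}

\subsection{Initial ideals and Khovanskii bases}

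Let $\xi$ be a real weight vector on the variables of $R(w)$. We write $\init_\xi(f)$ for the sum of the terms of $f$ of lowest weight, and $\init_\xi(I(X(w)))$ for the ideal generated by these forms for $f\in I(X(w))$. An ideal is \emph{toric} if it is prime and generated by binomials. We allow the zero ideal.

All valuations take values in a totally ordered abelian group and are trivial on $\KK$. By a valuation on $A(w)$ we mean a valuation $\nu$ of its fraction field. We denote its value group by $\Gamma$, and we say that $\nu$ has \emph{full rank} if $\Gamma$ has rational rank $\dim A(w)$. In this case a \emph{Khovanskii basis} is a subset of $A(w)\setminus0$ whose values generate the monoid $\nu(A(w)\setminus0)$, see \cite{KaM}. We call the basis homogeneous if its elements are.

We use two standard facts from \cite[Chapter~3]{EP}. By Chevalley's theorem, given a subring of a field and a proper ideal of that subring, there is a valuation that is non-negative on the subring and positive on the ideal. In particular, every valuation on $A(w)$ extends to $\KK(z)$. By Abhyankar's inequality, the rational rank of the value group plus the transcendence degree of the residue field is at most the transcendence degree of the field.

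\begin{lemma}\label{lem:values}
Let $\nu$ be a full rank valuation on $A(w)$ with a homogeneous Khovanskii basis.
\begin{itemize}
\item[\rm(i)] On the non-zero elements of a finite-dimensional subspace $W\subseteq A(w)$, the valuation takes exactly $\dim W$ values.
\item[\rm(ii)] There is a homomorphism on $\Gamma$ that sends $\nu(f)$ to the multidegree of $f$ for every non-zero homogeneous $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By Abhyankar's inequality the residue field is $\KK$, which gives (i). Let $\mathcal D$ be the free abelian group generated by the multidegrees occurring in $A(w)$, and let $\mathbb F$ be the field of homogeneous fractions of multidegree zero. Its transcendence degree is $\dim A(w)-\operatorname{rank}\mathcal D$, so $\Gamma/\nu(\mathbb F^\times)$ has rational rank at least $\operatorname{rank}\mathcal D$. The valuation induces a map $\mathcal D\to\Gamma/\nu(\mathbb F^\times)$, which is onto because the values of homogeneous elements generate $\Gamma$. Hence it is an isomorphism, and its inverse gives (ii).
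\end{proof}

For a dominant weight $\lambda$, the \emph{Newton--Okounkov body} $\Delta_\nu(\lambda)\subseteq\Gamma\otimes\RR$ is the closure of the set of points $\nu(f)/m$, where $m\ge1$ and $f\in A(w)\setminus0$ has shape $m\lambda$.

\section{Degenerations of Schubert varieties}\label{sec:results}

Clarke and Mohammadi \cite[Question~3.1]{CM} ask for the toric initial ideals of Schubert varieties. We address the existence problem underlying their question.

\begin{question}
Does every ideal $I(X(w))$ have a toric initial ideal? If not, does $A(w)$ at least have a homogeneous Khovanskii basis of bounded degree for some full rank valuation?
\end{question}

Both answers are negative for almost all permutations.

\medskip

\noindent{\bf Theorem A.} {\it Let $t_n$ be the number of $w\in S_n$ such that $I(X(w))$ has a toric initial ideal. There is a constant $C$ such that, for all $n$,
\[
\frac1{n+1}\binom{2n}{n}\le t_n\le C^n.
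\]
The upper bound holds even if we only require the radical of the initial ideal to be toric.}

\medskip

The lower bound is not new. It counts the $312$-avoiding permutations, for which the diagonal matching field gives a toric initial ideal \cite[\S6]{CM}, see also \cite{GL}. A SAGBI basis gives a toric initial ideal \cite[Theorem~11.4]{Stu}. So for all but $C^n$ permutations, the Pl\"ucker coordinates are not a SAGBI basis for any embedding of $A(w)$ in a polynomial ring and any monomial order.

\medskip

\noindent{\bf Theorem B.} {\it There is a constant $c>0$ such that the following holds for all but $o(n!)$ permutations $w\in S_n$. For every full rank valuation on $A(w)$, every homogeneous Khovanskii basis contains an element of degree at least $c\sqrt n$.}

\medskip

\noindent{\bf Theorem C.} {\it The following holds for all but at most $C^n$ permutations $w\in S_n$. For every full rank valuation $\nu$ on $A(w)$ with a finite homogeneous Khovanskii basis, there are levels $k<k'$ such that
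\[
\Delta_\nu(\omega_k)+\Delta_\nu(\omega_{k'})\neq\Delta_\nu(\omega_k+\omega_{k'}).
\]}

For example, Theorems~B and C apply to the string valuations of all reduced words of $w$. We now describe the configuration behind these results.

\begin{definition}
A \emph{window} of $w$ is a pair of levels $0\le p<q\le n$. A value in $[n]$ is \emph{early} if it lies in $w[p]$, \emph{active} if it lies in $w[q]\setminus w[p]$, and \emph{late} otherwise. A \emph{$D$-wall} is an interval of $[n]$ that contains no active value and contains values $x_1<y_1<\dots<x_D<y_D$ with all $x_i$ late and all $y_i$ early. A \emph{$D$-chamber} is an interval that begins with a $D$-wall and ends with a second $D$-wall disjoint from the first.
\end{definition}

Theorem~\ref{thm:key} provides absolute constants $D$, $H$ and $T$. We call $w$ \emph{obstructed} if, for some window, it has a $D$-chamber containing at least $(T+1)H$ active values. We will see that an obstructed permutation has no toric initial ideal and satisfies the conclusion of Theorem~C.

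\begin{example}\label{ex:explicit}
Consider the permutation in $S_{5m}$ given by
\[
(\underbrace{2,4,\dots,2m,\ 3m+2,3m+4,\dots,5m}_{\text{early}},\ \underbrace{2m+1,2m+2,\dots,3m}_{\text{active}},\ \underbrace{\dots\vphantom{,}}_{\text{late}}),
\]
where the remaining values are listed in increasing order. For the window $(2m,3m)$, the intervals $[1,2m]$ and $[3m+1,5m]$ are $m$-walls with $m$ active values between them. So for all large $m$, this permutation with two descents has no toric initial ideal.
\end{example}

\begin{remark}
Our constants come from Ramsey's theorem and are very large. We do not know the smallest $n$ with $t_n<n!$. Theorem~A makes no assumption on the weight vector, while Theorems~B and C say nothing about valuations that have no Khovanskii basis of weight vectors.
\end{remark}

\section{Defects of valuations}\label{sec:defects}

In this section $\nu$ is an arbitrary valuation of $\KK(z)$.

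\begin{definition}\label{def:defect}
Let $V$ be an interval and let $k<k'$ be levels. A \emph{defect} in $V$ at $(k,k')$ is a pair of sets $S\subseteq S'\subseteq V$ such that, with $U=S'\setminus S$ and $\tau_x=P^V_{S\cup x}P^V_{S'\setminus x}$, the following hold.
\begin{itemize}
\item $|S|=|w[k]\cap V|-1$ and $|S'|=|w[k']\cap V|+1$.
\item $P^V_S$, $P^V_{S'}$ and all $\tau_x$ with $x\in U$ are non-zero.
\item There are four distinct elements $i,i',h,h'\in U$ with $\nu(\tau_i)=\nu(\tau_{i'})$ and $\nu(\tau_h)=\nu(\tau_{h'})$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:relation}, the $\tau_x$ of a defect span a space of dimension $|U|-1$, although they take at most $|U|-2$ values. For the four-term relation of $\Flag_4$, this is what happens on the non-prime tropical cones found in \cite{BLMM}. There it can be avoided by changing the valuation. The main result of this section says that in a chamber it cannot.

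\begin{theorem}\label{thm:key}
There are positive integers $D$, $H$ and $T$ with the following property. Let $V$ be a $D$-chamber for a window $(p,q)$ of $w$. Let $p=k_0<k_1<\dots<k_{T+1}=q$ be levels such that each set $w[k_{i+1}]\setminus w[k_i]$ contains at least $H$ elements of $V$. Then every valuation of $\KK(z)$ has a defect in $V$ at $(k,k')$ for some $k<k'$ in $\{k_1,\dots,k_T\}$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:paths}, which is purely combinatorial and is proved below. Let $G$ and $r$ be the integers it provides, and put
\[
H=G+2r,\qquad T=(3G)^{G(r+1)}+1,\qquad D=\max\{N,2r\},
\]
where $N$ depends only on $G$, $r$ and $T$ and is chosen in Step~c.

In the left wall of $V$, choose a set $L$ of $N$ late values and an early value $a_0>\max L$. In the right wall, choose triples
\[
R_j=\{\ell_j<a_{2j}<a_{2j-1}\}\qquad(1\le j\le r)
\]
such that $\ell_j$ is late, $a_{2j}$ and $a_{2j-1}$ are early, and $\max R_{j+1}<\min R_j$. Let $v_1,\dots,v_m$ be the active values of $V$ in the order in which they occur in $w$. Put
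\[
F_s=\{a_1,\dots,a_s\},\qquad M_e=\{v_1,\dots,v_e\},
\]
and let $E$ be the set of early values of $V$ other than $a_0,\dots,a_{2r}$. We divide the proof into five steps.

\medskip

\noindent{\bf Step a.} {\it A family of non-zero minors.}

Call a set $J=E\cup I\cup M_e\cup F$ \emph{admissible} if $I$ is a non-empty subset of $L$, the set $F\subseteq\bigcup_jR_j$ has at most two elements in each $R_j$, and both $e$ and $t=|I|+e+|F|-2r-1$ lie in $[0,m]$. We claim that $P^V_J\ne0$.

The column set of this minor is $C=E\cup a_0\cup M_t\cup F_{2r}$, so it suffices to find a bijection $J\to C$ that decreases no element. Fix $E$ and $M_e\cap M_t$, send one element of $I$ to $a_0$, and send each $F\cap R_j$ into $\{a_{2j},a_{2j-1}\}$. The remaining elements of $J$ lie in $L\cup(M_e\setminus M_t)$, and those of $C$ lie in $(M_t\setminus M_e)\cup F_{2r}$. One of the two differences is empty, so the former are all smaller than the latter. This proves the claim.

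From now on $k\in\{k_1,\dots,k_T\}$. Let $m_k$ be the number of active values in $w[k]\cap V$, so that $H\le m_k\le m-H$. For $I$ and $F$ as above with $|I|\le G$, define
\[
Q_k(I,F)=P^V_{E\cup I\cup M_e\cup F},\qquad\text{where } e=m_k+2r+1-|I|-|F|.
\]
This is a non-zero minor with column set $w[k]\cap V$.

\medskip

\noindent{\bf Step b.} {\it There are non-zero polynomials $u_i$ for $i\in L$ and $\varphi_h$ for $h\in R_j$, independent of $k$, $I$ and $F$, such that}
\begin{gather}
Q_k(\{i\},F)/u_i\ \text{ does not depend on }i\in L,\label{eq:left}\\
Q_k\big(I,F_{2j-2}\cup(R_j\setminus h)\big)/\varphi_h\ \text{ does not depend on }h\in R_j,\label{eq:right}\\
\sum_{h\in R_j}\pm\,\varphi_h\,Q_k(I,F_{2j-2}\cup h)=0.\label{eq:cramer}
\end{gather}

Let $E_0=\{x\in E:x<a_0\}$ and $E_j=\{x\in E:x>\ell_j\}$, and put
\[
u_i=[E_0\cup i\,|\,E_0\cup a_0],\qquad
\varphi_h=[E_j\cup F_{2j-2}\cup(R_j\setminus h)\,|\,E_j\cup F_{2j}].
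\]
Since the walls contain no active values, \eqref{eq:left} and \eqref{eq:right} follow from \eqref{eq:factor} with $t=a_0$ and $t=\ell_j-1$. Next, consider the rows of $Z$ indexed by $E_j\cup F_{2j-2}\cup R_j$, restricted to the columns $w[k]\cap V$. They are supported on $E_j\cup F_{2j}$, which has one element fewer. By Cramer's rule they satisfy a linear relation in which row $h\in R_j$ has coefficient $\pm\varphi_h$. Inserting this relation in a determinant that already contains the rows $E_j\cup F_{2j-2}$ gives \eqref{eq:cramer}.

\medskip

\noindent{\bf Step c.} {\it Passing to a subset of $L$ on which $\nu$ behaves uniformly.}

For $0\le s\le2r$ put
\[
\mu_{k,s}(I)=\nu(Q_k(I,F_s))-\sum_{i\in I}\nu(u_i).
\]
Let $1\le c\le G$. For each subset $K=\{i_1<\dots<i_{c+1}\}$ of $L$ and all $k$ and $s$, record the signs, in $\{-1,0,1\}$, of
\begin{equation}\label{eq:signs}
\mu_{k,s}(K\setminus i_t)-\mu_{k,s}(K\setminus i_{t+1})\qquad(1\le t\le c).
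\end{equation}
For each $c$-subset $I$ of $L$ and all $k$ and $j$, record a two-element subset $\{h,h'\}\subset R_j$ with
\begin{equation}\label{eq:colour}
\nu(Q_k(I,F_{2j-2}\cup h))-\nu(Q_k(I,F_{2j-2}\cup h'))=\nu(\varphi_{h'})-\nu(\varphi_h).
\end{equation}
Such a subset exists because two terms of \eqref{eq:cramer} have the same value.

The number of possible records is bounded in terms of $G$, $r$ and $T$. By Ramsey's theorem \cite{Ramsey}, if $N$ is large enough then $L$ has a subset $L'$ of size $G+2$ such that the records of a subset of $L'$ depend only on its size. From now on we use only subsets of $L'$. We denote the sign of \eqref{eq:signs} by $\eps^k_{s,c}(t)$ and the pair in \eqref{eq:colour} by $\chi^k_j(c)$. Thus $\eps^k_{s,c}(t)$ is the sign of the change in $\mu_{k,s}$ when the $t$th element of a $c$-set is increased without passing the next one.

\medskip

\noindent{\bf Step d.} {\it The signs define lattice paths.}

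Fix $k$ and omit it from the notation. Let $c<G$, let $\eps'=\eps_{s,c+1}$, and let $\eps=\eps_{\sigma,c}$ with $\sigma\in\{s,s+1\}$ and $\sigma\le2r$. We claim that for $1\le t\le c$,
\begin{equation}\label{eq:interlace}
\eps'(t)\ge\eps(t)\ge\eps'(t+1),\quad\text{with at least one equality.}
\end{equation}
Choose a $(c-1)$-subset $B$ of $L'$ and four further elements of $L'$, each of which is larger than exactly $t-1$ elements of $B$. Label these four $1,2,3,4$ in increasing order and put
\[
x_i=\mu_\sigma(B\cup i),\qquad y_{ij}=\mu_s(B\cup\{i,j\}),\qquad d_{ij}=y_{ij}-x_i-x_j.
\]
The row sets of $Q(B\cup i,F_\sigma)$ and $Q(B\cup\{i,j\},F_s)$ have the form $J_0\cup\{v,i\}$ and $J_0\cup\{i,j\}$ for a fixed set $J_0$. Here $v$ is an active value if $\sigma=s$, and $v=a_{s+1}$ otherwise. The three-term Pl\"ucker relation for $v,i,j,l$ shows that the minimum of $d_{ij},d_{il},d_{jl}$ is attained at least twice. This is the familiar tree condition of \cite{SS}.

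There is a triple $i<j<l$ for which $d_{il}$ attains the minimum. Otherwise the triples $123$, $134$ and $234$ would give $d_{23}<d_{13}=d_{34}=d_{23}$. For such a triple, the inequalities $d_{il}\le d_{jl}$ and $d_{il}\le d_{ij}$ read
\[
x_j-x_i\le y_{jl}-y_{il}\qquad\text{and}\qquad y_{il}-y_{ij}\le x_l-x_j,
\]
and one of them is an equality. Taking signs gives \eqref{eq:interlace}.

By \eqref{eq:left} we have $\eps_{s,1}=(0)$. So by \eqref{eq:interlace} and induction on $c$, each sequence $\eps_{s,c}$ is weakly decreasing and contains a zero. Let $\alpha(s,c)$ be the number of its entries equal to $1$. Then $0\le\alpha(s,c)\le c-1$ and
\begin{equation}\label{eq:zero}
\eps_{s,c}\big(\alpha(s,c)+1\big)=0.
\end{equation}
By \eqref{eq:interlace}, we have $\alpha(s,c+1)-\alpha(\sigma,c)\in\{0,1\}$ for $\sigma\in\{s,s+1\}$. Comparing $\alpha(s,c)$ and $\alpha(s+1,c)$ with $\alpha(s+1,c-1)$ shows that they differ by at most one; for $c=1$ both are zero. Therefore the functions
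\[
\alpha_j(c)=\alpha(2j,c),\qquad\beta_j(c)=c-1-\alpha_j(c)\qquad(0\le j\le r)
\]
satisfy the hypotheses of Lemma~\ref{lem:paths}.

\medskip

\noindent{\bf Step e.} {\it Construction of the defect.}

By the choice of $T$, two levels $k<k'$ have the same functions $\alpha_0,\dots,\alpha_r$ and $\chi_1,\dots,\chi_r$. Lemma~\ref{lem:paths} gives $j$, $c$ and $c'\ge c+2$ such that $\chi_j(c)=\chi_j(c')=\{h,h'\}$ and
\[
\alpha_{j-1}(c+1)\le\alpha_j(c'-1),\qquad\beta_{j-1}(c+1)\le\beta_j(c'-1).
\]
Take a $c'$-subset $I'$ of $L'$. Let $i<i'$ be the consecutive elements of $I'$ that have $\alpha_j(c'-1)$ elements to their left and $\beta_j(c'-1)$ to their right. Choose $\alpha_{j-1}(c+1)$ of the former and $\beta_{j-1}(c+1)$ of the latter, and let $I$ be the resulting $c$-set. Define
\[
S=E\cup I\cup M_e\cup F_{2j-2},\qquad S'=E\cup I'\cup M_{e'}\cup F_{2j-2}\cup\{h,h'\},
\]
where $e=m_k+2(r-j+1)-c$ and $e'=m_{k'}+2(r-j+1)-c'$. These sets are admissible and have the sizes required in Definition~\ref{def:defect}. Since $m_{k'}-m_k\ge G$, we have $e\le e'$ and so $S\subseteq S'$.

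If $x\in S'\setminus S$ is not active, then $S\cup x$ and $S'\setminus x$ are admissible. If $x$ is active, then $S\cup x\le S\cup h$ and $S'\setminus x\le S'\setminus i$. So all $\tau_x$ are non-zero, by Step~a and \eqref{eq:nonzero}.

We have $\tau_h=Q_k(I,F_{2j-2}\cup h)\,Q_{k'}(I',F_{2j-2}\cup h')$, and $\tau_{h'}$ is obtained by exchanging $h$ and $h'$. Equation \eqref{eq:colour} holds for both $(k,I)$ and $(k',I')$, so $\nu(\tau_h)=\nu(\tau_{h'})$.

Finally, for $x\in\{i,i'\}$ we have $\tau_x=Q_k(I\cup x,F_{2j-2})\,Q_{k'}(I'\setminus x,F_{2j-2}\cup\{h,h'\})$. By \eqref{eq:right}, up to a summand independent of $x$, its value is
\[
\mu_{k,2j-2}(I\cup x)+\mu_{k',2j}(I'\setminus x).
\]
By \eqref{eq:zero} and the choice of $I$, $i$ and $i'$, each of these two terms is the same for $x=i$ and $x=i'$. Hence $\nu(\tau_i)=\nu(\tau_{i'})$, and $(S,S')$ is a defect.
\end{proof}

\begin{lemma}\label{lem:paths}
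There are positive integers $G$ and $r$ with the following property. For $0\le j\le r$, let $\alpha_j,\beta_j\colon[G]\to\ZZ_{\ge0}$ be weakly increasing functions with $\alpha_j(c)+\beta_j(c)=c-1$. For $1\le j\le r$, suppose that $|\alpha_j(c)-\alpha_{j-1}(c)|\le2$ for all $c$, and let $\chi_j$ be a colouring of $[G]$ with three colours. Then there are $j\in[r]$ and $c,c'\in[G]$ with $c'\ge c+2$ such that
\[
\chi_j(c)=\chi_j(c'),\qquad\alpha_{j-1}(c+1)\le\alpha_j(c'-1),\qquad\beta_{j-1}(c+1)\le\beta_j(c'-1).
\]
\end{lemma}

\begin{proof}
Choose $G$ with $\sum_{x=2}^{G-4}1/x>15$ and let $r=G!$. Suppose that the conclusion fails. For $j\in[r]$ and $2\le x\le G-4$, call $(j,x)$ \emph{covered} if some colour of $\chi_j$ occurs both in $[1,x-1]$ and in $[x+4,G]$. If $(j,x)$ is not covered, then the last occurrence of the colour $\chi_j(x-1)$ lies in $[x-1,x+3]$. This leaves at most five values of $x$ for each $j$ and each colour, so at most $15r$ pairs are not covered.

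Let $(j,x)$ be covered. Since the conclusion fails and the functions are weakly increasing,
\[
\alpha_{j-1}(x)>\alpha_j(x+3)\qquad\text{or}\qquad\beta_{j-1}(x)>\beta_j(x+3).
\]
We say that $(j,x)$ has type $\alpha$ or type $\beta$ accordingly. In type $\alpha$ we have
\[
\alpha_j(x+3)<\alpha_{j-1}(x)\le\alpha_j(x)+2,\qquad
\alpha_{j-1}(x+3)\le\alpha_j(x+3)+2<\alpha_{j-1}(x)+2.
\]
So both $\alpha_{j-1}$ and $\alpha_j$ grow by at most one on $[x,x+3]$. In type $\beta$ the same holds for $\beta_{j-1}$ and $\beta_j$. As $\alpha_j+\beta_j$ grows by three on this interval, covered pairs $(j,x)$ and $(j+1,x)$ have the same type.

Hence along a run of consecutive $j$ with $(j,x)$ covered, either $\alpha_j(x)<\alpha_{j-1}(x)$ throughout or $\beta_j(x)<\beta_{j-1}(x)$ throughout. These numbers lie in $[0,x-1]$, so a run has fewer than $x$ terms. The number of pairs that are not covered is therefore at least $\sum_{x=2}^{G-4}r/x>15r$, a contradiction.
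\end{proof}

From now on $D$, $H$ and $T$ are fixed, and we speak simply of walls and chambers. We record what a defect means for the ring $R(w)$.

\begin{corollary}\label{cor:quadric}
Let $w$ be obstructed and let $\nu$ be a valuation of $\KK(z)$. There are levels $k<k'$, a set $U$ and monomials $\theta_x=P_{J_x}P_{J'_x}\in R(w)$ for $x\in U$, with $|J_x|=k$ and $|J'_x|=k'$, such that the following hold.
\begin{itemize}
\item[\rm(i)] The contents of the $P_{J_x}$ are linearly independent, and so are those of the $P_{J'_x}$.
\item[\rm(ii)] The $\theta_x$ have a common multidegree $\delta$, and every monomial of $R(w)$ of multidegree $m\delta$ is a product of $m$ of them.
\item[\rm(iii)] The relations among their images in $A(w)$ are generated by one form $\sum_{x\in U}\pm\theta_x$.
\item[\rm(iv)] There are distinct $i,i',h,h'\in U$ with $\nu(\theta_i)=\nu(\theta_{i'})$ and $\nu(\theta_h)=\nu(\theta_{h'})$.
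\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:key} gives a defect $(S,S')$ in some $V$ at some $(k,k')$. For $x\in U=S'\setminus S$ put
\[
J_x=(w[k]\setminus V)\cup S\cup x,\qquad J'_x=(w[k']\setminus V)\cup(S'\setminus x).
\]
Part (i) is clear. By \eqref{eq:tight} the image of $\theta_x$ is $\zeta_k\zeta_{k'}\tau_x$, which gives (iv), and also (iii) by Lemma~\ref{lem:relation}. In a monomial of multidegree $m\delta$, all $2m$ factors are tight by Lemma~\ref{lem:tight}. Their index sets all contain $S$ and avoid $V\setminus S'$, so they are among the $J_x$ and $J'_x$. Since each $x\in U$ occurs $m$ times, $P_{J_x}$ and $P_{J'_x}$ have the same exponent. This proves (ii).
\end{proof}

\section{Toric initial ideals}\label{sec:initial}

The upper bound in Theorem~A follows from the two propositions of this section. The passage from an initial ideal to a valuation in the first proof is a form of the correspondence in \cite{KaM}.

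\begin{proposition}\label{prop:nontoric}
If $w$ is obstructed, then no initial ideal of $I(X(w))$ has a toric radical.
\end{proposition}

\begin{proof}
Write $\mathcal I=I(X(w))$, and suppose that the radical $\mathfrak p$ of $\init_\xi(\mathcal I)$ is toric. A power of a variable is the only monomial of its multidegree and does not lie in $\mathcal I$, so it does not lie in $\init_\xi(\mathcal I)$. Hence the prime $\mathfrak p$ contains no monomial. By \cite[Corollary~2.6]{ES}, there is a saturated lattice $\Lambda$ such that $\mathfrak p$ is generated by binomials ${\bf P}^a-c_{a-b}{\bf P}^b$ with $c_{a-b}\in\KK^\times$, one for each pair of exponents with $a-b\in\Lambda$. Since $\mathfrak p$ is graded by $\xi$, we have $\xi\cdot\Lambda=0$. Choose a real vector $\eta$ such that the integer vectors orthogonal to $\eta$ are exactly those of $\Lambda$. Then $\mathfrak p$ is also graded by $\eta$.

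Give a Laurent monomial ${\bf P}^a$ the weight $(\xi\cdot a,\eta\cdot a)$, ordered lexicographically. For $f\in\mathcal I$, the part of lowest weight is $\init_\eta(\init_\xi(f))\in\mathfrak p$, so it is not a monomial. In $\KK(z)$, the Laurent monomials of non-negative weight span a ring, and those of positive weight span an ideal of it. This ideal is proper: otherwise, clearing denominators would give an element of $\mathcal I$ whose lowest part is a monomial. By Chevalley's theorem there is a valuation $\nu$ that is positive on all Laurent monomials of positive weight. So $\nu({\bf P}^a)=\nu({\bf P}^b)$ implies $a-b\in\Lambda$.

Apply Corollary~\ref{cor:quadric} to $\nu$. By (iv), the ideal $\mathfrak p$ contains binomials $\theta_i-c\,\theta_{i'}$ and $\theta_h-c'\theta_{h'}$. For some $m$, their $m$th powers lie in $\init_\xi(\mathcal I)$. By (ii) and (iii), every element of $\mathcal I$ of multidegree $m\delta$ is a multiple of the quadric $f=\sum_x\pm\theta_x$. Hence $\init_\xi(f)$ divides both powers. This is impossible, because the two binomials have no variable in common.
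\end{proof}

\begin{proposition}\label{prop:count}
There is a constant $C$ such that at most $C^n$ permutations in $S_n$ are not obstructed.
\end{proposition}

\begin{proof}
For $0\le k<n$, call the maximal intervals of $[n]\setminus w[k]$ the \emph{gaps} at level $k$. Count the gaps to the left and to the right of the one containing $w_{k+1}$, and let $d_k$ be the smaller of the two numbers. Put $\kappa=(T+1)H$ and $b=2D+3$, and assume that $w$ is not obstructed.

\medskip

\noindent{\bf Claim 1.} For each integer $x\ge1$, at most $2\kappa n/x$ levels satisfy $d_k\ge bx$.

We may assume that $x\le n$. It suffices to show that, for a window with $q-p\le x$, fewer than $\kappa$ of the levels $p\le k<q$ satisfy $d_k\ge bx$. Suppose that $\kappa$ of them do. Passing to the next level creates at most one new gap on either side of a given unused value. So each of the corresponding values $w_{k+1}$ lies in a gap at level $p$ that has at least $(b-1)x\ge(x+1)(D+1)$ gaps on each side.

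Divide the leftmost $(x+1)(D+1)$ gaps at level $p$ into $x+1$ groups of $D+1$ consecutive gaps. There are at most $x$ active values, so some group contains none. Consecutive gaps are separated by early values, hence the smallest interval containing this group is a wall. In the same way we find a wall on the right. The $\kappa$ values $w_{k+1}$ lie between these walls, so $w$ is obstructed, a contradiction.

\medskip

\noindent{\bf Claim 2.} There are at most $2^n(16^\kappa b)^{2n}$ possible sequences $(d_0,\dots,d_{n-1})$.

By Claim~1,
\[
\sum_k\log_2(1+d_k)\le n\log_2b+\sum_{i\ge0}\#\{k:d_k\ge2^ib\}\le n\log_2b+4\kappa n.
\]
Thus $\prod_k(1+d_k)^{-2}\ge(16^\kappa b)^{-2n}$. The sum of the left-hand side over all sequences in $\ZZ_{\ge0}^n$ is $(\pi^2/6)^n<2^n$, which gives the claim.

\medskip

Now consider the binary search tree of $w$. Its root is $w_1$, and its left and right subtrees are built recursively from the smaller and the larger values. The shape of this tree determines its labels, so there are at most $4^n$ possibilities for it. The gaps at level $k$ are the subtrees that remain after deleting $w_1,\dots,w_k$, and $w_{k+1}$ is the root of one of them. That subtree is specified by $d_k$ and a choice of left or right. So there are at most $4^n\cdot2^n\cdot2^n(16^\kappa b)^{2n}$ possibilities for $w$.
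\end{proof}

\section{Khovanskii bases and Newton--Okounkov polytopes}\label{sec:khovanskii}

In this section $\nu$ is a full rank valuation on $A(w)$ with a homogeneous Khovanskii basis. We fix an extension of $\nu$ to $\KK(z)$.

\subsection{Generators of large degree}

A single defect forces a generator of degree two. To prove Theorem~B, we join defects in different intervals into a chain.

\begin{proposition}\label{prop:chain}
Let $0<k_1<\dots<k_d<n$ be levels with $d\ge2$, and let $V_1,\dots,V_{d-1}$ be disjoint intervals. Suppose that each $V_i$ has a defect $(S_i,S'_i)$ at $(k_i,k_{i+1})$, and that $n_{ij}=|w[k_j]\cap V_i|$ satisfies $n_{ij}\le|S_i|$ for $j<i$ and $n_{ij}\ge|S'_i|$ for $j>i+1$. Then every homogeneous Khovanskii basis contains an element of shape $\omega_{k_1}+\dots+\omega_{k_d}$.
\end{proposition}

\begin{proof}
By \eqref{eq:nonzero}, a non-zero minor $P^V_J$ stays non-zero if we remove the largest element of $J$, or if we add the smallest element of $V\setminus J$. So for $j\ne i,i+1$ we can choose sets $S_{ij}\subseteq V_i$ of size $n_{ij}$ with $P^{V_i}_{S_{ij}}\ne0$ which, together with $S_i$ and $S'_i$, form a chain under inclusion. Let $U_i=S'_i\setminus S_i$. Given $(x_1,\dots,x_{d-1})\in\prod_iU_i$, define tight sets $J_j$ of size $k_j$ by
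\[
J_i\cap V_i=S_i\cup x_i,\qquad J_{i+1}\cap V_i=S'_i\setminus x_i,\qquad J_j\cap V_i=S_{ij}\quad(j\ne i,i+1).
\]
The monomials $P_{J_1}\cdots P_{J_d}$ obtained in this way lie in $R(w)$ and have a common multidegree $\delta$.

There are no other monomials of this multidegree. Indeed, the factors of any such monomial are tight by Lemma~\ref{lem:tight}. For a set $Y$ in the $i$th chain, the sum $\sum_j|J_j\cap Y|$ depends only on $\delta$, so it has its largest possible value $\sum_j\min\{n_{ij},|Y|\}$. Hence each $J_j\cap V_i$ is comparable with every set in the chain. This forces $J_j\cap V_i=S_{ij}$ for $j\ne i,i+1$, and forces the other two sets to be $S_i\cup x$ and $S'_i\setminus x'$ with $x,x'\in U_i$. The content then gives $x=x'$.

Let $\tau_{i,x}$ for $x\in U_i$ be the products attached to the $i$th defect, and let $W_i$ be their span. By \eqref{eq:tight}, there is a non-zero polynomial $\zeta$ such that
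\[
A(w)_\delta=\zeta\,W_1\cdots W_{d-1}\cong W_1\otimes\dots\otimes W_{d-1},
\]
since different $W_i$ involve disjoint sets of variables. For each value taken by the $\tau_{i,x}$, choose one product having that value, and let $W'_i$ be the span of the chosen products. Then $\dim W'_i\le|U_i|-2<\dim W_i$. Therefore
\[
W'=\sum_i\zeta\,W_1\cdots W'_i\cdots W_{d-1}
\]
is a proper subspace of $A(w)_\delta$, with quotient $\bigotimes_iW_i/W'_i$. By Lemma~\ref{lem:values}(i), some $f\in A(w)_\delta$ has a value that is not attained on $W'$.

Suppose that $\nu(f)=\nu(g)+\nu(g')$, with $g$ and $g'$ homogeneous of positive degree. By Lemma~\ref{lem:values}(ii), $gg'$ has multidegree $\delta$. So for some $i$, one of the two shapes involves $\omega_{k_i}$ and the other involves $\omega_{k_{i+1}}$. Expand $g$ and $g'$ in monomials. The product of a monomial of $g$ and a monomial of $g'$ is one of the monomials above, and its parameter $x_i$ can be read from either factor. Hence $x_i$ is the same for all these products, and
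\[
gg'\in\zeta\,\tau_{i,x_i}\prod_{j\ne i}W_j.
\]
Replacing $\tau_{i,x_i}$ by the chosen product of the same value gives an element of $W'$ of value $\nu(f)$, a contradiction. So $\nu(f)$ is the value of a single element of the Khovanskii basis, and this element has multidegree $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $w\in S_n$ be uniformly random. Put $s=\lfloor\gamma\sqrt n\rfloor$ and $y=\lfloor n/(3s)\rfloor$, where the constant $\gamma>0$ is so small that $y^2/n\ge\max\{2H,32T\}$ for large $n$. Consider the levels $k_t=\lceil n/3\rceil+ty$ for $0\le t\le s$, and the window $(k_0,k_s)$. We call the sets of positions $(k_{t-1},k_t]$ \emph{slots}. Divide $[3sy]$ into consecutive intervals $Y_1,\dots,Y_{3s}$ of length $y$.

\medskip

\noindent{\bf Step a.} {\it With probability $1-o(1)$, every $Y_i$ contains a wall.}

Reveal the positions of the values in $Y_i$ one at a time. Since $y=o(n)$, each value is early with conditional probability at least $1/4$, and the same holds for late. Any $2D$ consecutive values that are alternately late and early form a wall. So the probability of failure is at most $3s(1-4^{-2D})^{\lfloor y/2D\rfloor}=o(1)$.

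On this event, the walls in $Y_{3i-2}$ and $Y_{3i}$ bound disjoint chambers $V_i\supseteq Y_{3i-1}$ for $i\in[s]$. Call $i$ \emph{poor} in a slot if fewer than $H$ values of $Y_{3i-1}$ occur in that slot.

\medskip

\noindent{\bf Step b.} {\it With probability $1-o(1)$, each slot has fewer than $s/(4T)$ poor indices.}

Fix a slot and a set of $a=\lceil s/(4T)\rceil$ indices. The total number of values of the corresponding $Y_{3i-1}$ that occur in the slot is hypergeometric with mean $ay^2/n\ge2aH$. A hypergeometric variable with mean $\mu$ is at most $\mu/2$ with probability at most $\exp(-\mu/8)$, see \cite[Theorems~2.1 and 2.10]{JLR}. So all these indices are poor with probability at most $\exp(-s)$. The probability of failure is thus at most $s2^s\exp(-s)=o(1)$.

\medskip

\noindent{\bf Step c.} {\it If both events occur, then every $\nu$ has a long chain of defects.}

Say that $i$ is a \emph{witness} for two of the levels $k_1,\dots,k_{s-1}$ if $V_i$ has a defect at this pair and $i$ is not poor in any slot adjacent to either level. Take any $T$ of these levels. By Step~b, at least $s/2$ indices are poor in none of the adjacent slots. By Theorem~\ref{thm:key}, each of them is a witness for some pair among the $T$ levels. So some pair has at least $s/T^2$ witnesses.

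Join two levels by an edge if they have at least $s/T^2$ witnesses. This graph has no independent set of size $T$. Label each level by the number of vertices of the longest increasing path ending there. Levels with equal labels are independent, so some label is at least $(s-1)/(T-1)$. Hence there is an increasing path with $d=\lfloor s/T^2\rfloor$ vertices, and we can choose distinct witnesses for its $d-1$ edges. The inequalities required in Proposition~\ref{prop:chain} hold because a witness is not poor in the adjacent slots. So every homogeneous Khovanskii basis has an element of degree $d$, and the theorem holds for any $c<\gamma/T^2$.
\end{proof}

\subsection{Minkowski sums}

\begin{proof}[Proof of Theorem~C]
By Proposition~\ref{prop:count}, we may assume that $w$ is obstructed. The values of a finite homogeneous Khovanskii basis span a rational cone in $\Gamma\otimes\RR$. By Lemma~\ref{lem:values}(ii), the shape is a linear function on this cone, and $\Delta_\nu(\lambda)$ is its fiber over $\lambda$. So $\Delta_\nu(\lambda)$ is a rational polytope, and each of its rational points equals $\nu(g)/m$ for some $m\ge1$ and some homogeneous $g$ of shape $m\lambda$.

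Take $k$, $k'$, $U$ and $\delta$ as in Corollary~\ref{cor:quadric}, and suppose that $\Delta_\nu(\omega_k)+\Delta_\nu(\omega_{k'})=\Delta_\nu(\omega_k+\omega_{k'})$. Let $f\in A(w)_{m\delta}$ be non-zero. Then $\nu(f)/m$ is a sum of rational points of the two summands. So for some $a\ge1$ we have
\[
a\,\nu(f)=\nu(g)+\nu(g'),
\]
where $g$ and $g'$ are homogeneous of shapes $am\omega_k$ and $am\omega_{k'}$. The product $gg'$ has multidegree $am\delta$. By part (ii) of the corollary, $g$ is a polynomial in the $P_{J_x}$ and $g'$ is a polynomial in the $P_{J'_x}$. By part (i), both are scalar multiples of monomials. Hence $gg'$ is a scalar multiple of a product of the $\theta_x$, and $\nu(f)$ lies in $m$ times the convex hull of the points $\nu(\theta_x)$.

By part (iv), this convex hull has dimension at most $|U|-3$. So $\nu$ takes $O(m^{|U|-3})$ values on $A(w)_{m\delta}$. By part (iii), this space has dimension $\binom{m+|U|-2}{|U|-2}$. For large $m$, this contradicts Lemma~\ref{lem:values}(i).
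\end{proof}

\begin{thebibliography}{BLMM17}
\small

\bibitem[BCM21]{BCM}
N.~Chary Bonala, O.~Clarke, and F.~Mohammadi. Standard monomial theory and toric degenerations of Richardson varieties in flag varieties. arXiv:2103.16197.

\bibitem[BLMM17]{BLMM}
L.~Bossinger, S.~Lamboglia, K.~Mincheva, and F.~Mohammadi. Computing toric degenerations of flag varieties. In {\em Combinatorial algebraic geometry}, pages 247--281. Springer, 2017.

\bibitem[BC23]{BC}
W.~Bruns and A.~Conca. Sagbi combinatorics of maximal minors and a Sagbi algorithm. arXiv:2302.14345.

\bibitem[Cal02]{Cal}
P.~Caldero. Toric degenerations of Schubert varieties. {\em Transform. Groups}, 7(1):51--60, 2002.

\bibitem[CM20]{CM}
O.~Clarke and F.~Mohammadi. Standard monomial theory and toric degenerations of Schubert varieties from matching field tableaux. arXiv:2009.03215.

\bibitem[ES96]{ES}
D.~Eisenbud and B.~Sturmfels. Binomial ideals. {\em Duke Math. J.}, 84(1):1--45, 1996.

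\bibitem[EP05]{EP}
A.J.~Engler and A.~Prestel. {\em Valued Fields}. Springer, 2005.

\bibitem[Fou14]{Fou}
G.~Fourier. PBW-degenerated Demazure modules and Schubert varieties for triangular elements. arXiv:1408.6939.

\bibitem[Fuj15]{Fuj1}
N.~Fujita. Newton--Okounkov bodies for Bott--Samelson varieties and string polytopes for generalized Demazure modules. arXiv:1503.08916.

\bibitem[Fuj21]{Fuj2}
N.~Fujita. Semi-toric degenerations of Richardson varieties arising from cluster structures on flag varieties. arXiv:2110.12731.

\bibitem[FN16]{FN}
N.~Fujita and S.~Naito. Newton--Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases. arXiv:1603.01346.

\bibitem[FO20]{FO}
N.~Fujita and H.~Oya. Newton--Okounkov polytopes of Schubert varieties arising from cluster structures. arXiv:2002.09912.

\bibitem[GL96]{GL}
N.~Gonciulea and V.~Lakshmibai. Degenerations of flag and Schubert varieties to toric varieties. {\em Transform. Groups}, 1(3):215--248, 1996.

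\bibitem[J{\L}R00]{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. {\em Random Graphs}. Wiley, 2000.

\bibitem[Kav15]{Kav}
K.~Kaveh. Crystal bases and Newton--Okounkov bodies. {\em Duke Math. J.}, 164(13):2461--2506, 2015.

\bibitem[KM19]{KaM}
K.~Kaveh and C.~Manon. Khovanskii bases, higher rank valuations, and tropical geometry. {\em SIAM J. Appl. Algebra Geom.}, 3(2):292--336, 2019.

\bibitem[KR87]{KR}
G.R.~Kempf and A.~Ramanathan. Multi-cones over Schubert varieties. {\em Invent. Math.}, 87:353--363, 1987.

\bibitem[Kir18]{Kir}
V.~Kiritchenko. Newton--Okounkov polytopes of Bott--Samelson varieties as Minkowski sums. arXiv:1801.00334.

\bibitem[KM05]{KoM}
M.~Kogan and E.~Miller. Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes. {\em Adv. Math.}, 193(1):1--17, 2005.

\bibitem[Ram87]{Ram}
A.~Ramanathan. Equations defining Schubert varieties and Frobenius splitting of diagonals. {\em Publ. Math. IH\'ES}, 65:61--90, 1987.

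\bibitem[Ram30]{Ramsey}
F.P.~Ramsey. On a problem of formal logic. {\em Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem[SS04]{SS}
D.~Speyer and B.~Sturmfels. The tropical Grassmannian. {\em Adv. Geom.}, 4(3):389--411, 2004.

\bibitem[Stu96]{Stu}
B.~Sturmfels. {\em Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

\end{thebibliography}
\end{document}
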